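\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbb K}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}{\mathbin{\#}}
\numberwithin{equation}{section}

\title[Cut ideals of series--parallel graphs]
{Quadratic Gr\"obner Bases and Koszulness for Cut Ideals of\\
Series--Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected graph without a $K_4$ minor. We prove that its
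cut ideal has a quadratic Gr\"obner basis whenever one particular graph
on nine vertices is not an induced minor of $G$. This extends Ohsugi's
theorem for cycles and ring graphs and covers all generalized theta
graphs. With no hypothesis on induced minors, we prove that the cut
algebra of $G$ is Koszul and that the cut polytope of $G$ has a regular
unimodular triangulation. Hence a cut algebra is Koszul exactly when
the graph is $K_4$-minor-free. Whether all these graphs have quadratic
Gr\"obner bases remains open.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G=(V,E)$ is a finite connected simple graph with at least
one edge, and $\kk$ is a field. Let $X_G\subset\{0,1\}^E$ be the set of
incidence vectors of the cuts of $G$, the empty cut included. The
\emph{cut algebra} $R_G$ and the \emph{cut ideal} $I_G$ of Sturmfels and
Sullivant \cite{SS} are the image and the kernel of
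\[
 \kk[q_x:x\in X_G]\longrightarrow\kk[u,z_e:e\in E],
 \qquad q_x\longmapsto z^xu.
\]
The convex hull of $X_G$ is the \emph{cut polytope} of $G$.

By a theorem of Engstr\"om \cite{Eng}, quadrics generate $I_G$ exactly
when $G$ has no $K_4$ minor. Sakamoto \cite[Problem~0.5]{Sak} asked
which graphs have a quadratic Gr\"obner basis. Shibata \cite{Shi} had
found one for graphs with neither a $K_4$ minor nor a $C_5$ minor.
Sakamoto settled the cycles of length at most $7$ and, by computer,
the graph $K_{2,3}$ with one edge subdivided. He also located a gap in
the argument of Nagel and Petrovi\'c \cite{NP} for arbitrary cycles.
Ohsugi \cite{Ohs26} recently proved the statement for all cycles by
means of a parity-adjusted sorting. Since the property survives clique
sums \cite[Theorem~2.1]{SS}, it follows for ring graphs, that is, for
graphs glued from edges and cycles along vertices and edges. These
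results leave open even the graph formed by three paths of length
three with common ends.

An \emph{induced minor} of $G$ is a graph obtained by deleting vertices
and contracting edges. Let $\Gamma$ be the graph obtained from a
triangle by replacing each edge with two paths of length two. It has
nine vertices and twelve edges. Our first result is the following.

\begin{theorem}\label{thm:main}
If $G$ has no $K_4$ minor and $\Gamma$ is not an induced minor of $G$,
then $I_G$ has a quadratic Gr\"obner basis.
\end{theorem}

\begin{corollary}\label{cor:classes}
In each of the following cases $I_G$ has a quadratic Gr\"obner basis,
and the cut polytope has a regular unimodular flag triangulation.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ is a generalized theta graph, that is, a union of any number
of internally disjoint paths with the same two ends.
\item $G$ has no $K_4$ minor and at most eight vertices.
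\item $G$ has no $K_4$ minor and no induced cycle of length six or more.
\item $G$ is a ring graph.
\end{enumerate}
\end{corollary}

Unimodularity always refers to the affine lattice spanned by $X_G$.
Case (iii) contains Shibata's class, and case (iv) is Ohsugi's result,
which we do not use in the proofs.

One would like to drop the hypothesis on $\Gamma$. We have not been
able to do so. We do prove, for all $K_4$-minor-free graphs, the main
algebraic and polyhedral consequences that this would have, apart from
flagness.

\begin{theorem}\label{thm:koszul}
The cut algebra $R_G$ is Koszul if and only if $G$ has no $K_4$ minor.
\end{theorem}

\begin{theorem}\label{thm:triang}
If $G$ has no $K_4$ minor, then $I_G$ has a squarefree initial ideal.
Equivalently, the cut polytope of $G$ has a regular unimodular
triangulation.
\end{theorem}

Koszul algebras are defined by quadrics, so Theorem~\ref{thm:koszul}
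strengthens Engstr\"om's theorem. The conclusion of
Theorem~\ref{thm:triang} was known for ring graphs \cite{Ohs26} and for
$K_5$-minor-free graphs without induced cycles of length five or more
\cite[Theorem~1.3]{SS}. The weaker property of normality was known for
$K_4$-minor-free graphs \cite{Ohs10}, and a recent preprint \cite{Sey}
announces it for all $K_5$-minor-free graphs.

Like Engstr\"om, we argue by induction over graphs with two terminals.
Parallel composition is a toric fiber product in the sense of
Sullivant \cite{Sul}, as long as the number of cuts separating the
terminals is kept fixed. The difficulty is that this number varies
within a fiber. For Theorem~\ref{thm:main} we order the factors of each
standard monomial so that, when a change of this number is needed, the
first and the last factor can carry it out. The same two factors then
work in all parallel branches at once.

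Section~\ref{sec:net} fixes the language of networks.
Section~\ref{sec:sort} constructs the monomial orders, and
Section~\ref{sec:GB} deduces Theorem~\ref{thm:main} and its corollary.
Sections~\ref{sec:koszul} and~\ref{sec:triang} prove
Theorems~\ref{thm:koszul} and~\ref{thm:triang}. Each of these two
sections depends only on Section~\ref{sec:net}.

\section{Cuts of two-terminal networks}\label{sec:net}

A \emph{network} $N$ is a connected multigraph with two distinct
vertices marked as \emph{terminals}. We define $X_N$ and $R_N$ as for
graphs. The \emph{parity} $t(x)$ of $x\in X_N$ is $1$ if the cut
separates the terminals and $0$ otherwise. It is the sum modulo $2$ of
the entries of $x$ along any path between the terminals. Parities are
always added modulo $2$.

The series composition $N_1\cdot N_2$ and the parallel composition
$N_1\parallel N_2$ satisfy
\begin{align*}
 X_{N_1\cdot N_2}&=X_{N_1}\times X_{N_2},
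   & t(x_1,x_2)&=t(x_1)+t(x_2),\\
 X_{N_1\parallel N_2}&=\{(x_1,x_2)\in X_{N_1}\times X_{N_2}:t(x_1)=t(x_2)\},
   & t(x_1,x_2)&=t(x_1).
\end{align*}
A network is \emph{series--parallel} if it is built from single edges
by these operations. We use the following classical fact
\cite{Duf,Epp}: if $G$ is $2$-connected and has no $K_4$ minor, then for
every edge $e$ the graph $G-e$, with the ends of $e$ as terminals, is a
series--parallel network.

\begin{lemma}\label{lem:blocks}
If $G$ has no $K_4$ minor, then $X_G=X_N$ for some series--parallel
network $N$ with the same edge set.
\end{lemma}

\begin{proof}
Each block $B$ of $G$ is an edge or has the form $e\parallel(B-e)$, so
it is a series--parallel network. The set $X_G$ is the product of the
sets $X_B$. Take for $N$ the series composition of the blocks.
\end{proof}

\begin{definition}
Two cuts $x,x'\in X_N$ of the same parity are \emph{switchable} if
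$x+x'=y+y'$ for two cuts $y,y'\in X_N$ of the opposite parity.
\end{definition}

\begin{lemma}\label{lem:switch}
Consider two cuts of $N$ of the same parity.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $N=N_1\parallel N_2$ and their restrictions to each $N_i$ are
switchable, then they are switchable.
\item If $N=e\cdot N'$ for an edge $e$, and they differ on $e$ or their
restrictions to $N'$ are switchable, then they are switchable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), switch both restrictions. For (ii), exchange the two values on
$e$ in the first case, and switch the restrictions to $N'$ in the
second.
\end{proof}

\section{Sorting along a network}\label{sec:sort}

A \emph{label set} is a finite totally ordered set $S$ with a parity
function $\eps:S\to\{0,1\}$. Put
\[
 S*N=\{(s,x)\in S\times X_N:\eps(s)=t(x)\}.
\]
We regard the elements of $S*N$ as variables. For a monomial
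$m=(s_1,x_1)\cdots(s_d,x_d)$, let $\rho(m)=x_1+\dots+x_d$. Two monomials
lie in the same \emph{fiber} if they have the same multiset of labels
and the same value of $\rho$. For $\eta\in\{0,1\}$, we say that $m$ is
\emph{$\eta$-reducible in $N$} if $\rho(m)$ is a sum of $d$ cuts of $N$
of which fewer have parity $\eta$ than among $x_1,\dots,x_d$.

Given a monomial order, we call $m$ \emph{minimal} if it is the least
monomial of its fiber, and \emph{pairwise minimal} if all its quadratic
divisors are minimal. Minimal monomials are pairwise minimal.

\begin{definition}\label{def:orderly}
A network $N$ is \emph{orderly} if for every label set $S$ there are a
monomial order $\prec$ on the monomials in $S*N$, and a total order $<$
on the set $S*N$ refining the order of the labels, such that the
following hold.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item Every pairwise minimal monomial is minimal.
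\item If $m$ is minimal and $\eta$-reducible in $N$, and its first and
last factors with respect to $<$ both have parity $\eta$, then the cuts
in these two factors are switchable.
\end{enumerate}
No compatibility between $\prec$ and $<$ is required.
\end{definition}

A single edge is orderly, because its fibers are singletons and no
monomial is reducible.

\begin{proposition}\label{prop:parallel}
If $N_1$ and $N_2$ are orderly, then so is $N=N_1\parallel N_2$.
\end{proposition}

\begin{proof}
Given $S$, let $\prec_1$ and $<_1$ be the orders for $S'=S*N_1$. With
the order $<_1$ and the parity $\eps(s,x)=\eps(s)$, the set $S'$ is a
label set, and $S*N=S'*N_2$. Let $\prec_2$ and $<$ be the orders for
$S'*N_2$. Write $\pi(m)$ for the monomial in $S'$ obtained from $m$ by
forgetting the cuts of $N_2$. Define $\prec$ by comparing the images
under $\pi$ with $\prec_1$ and breaking ties with $\prec_2$.

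Let $m$ be pairwise minimal. If $\pi(m)$ had a nonminimal quadratic
divisor, we could decrease the corresponding divisor of $m$ by changing
its two cuts of $N_1$, while keeping the labels and the cuts of $N_2$.
So $\pi(m)$ is minimal, by (O1) for $N_1$. Each fiber of $S'*N_2$ lies in
a fiber of $S*N$, and $\prec$ agrees with $\prec_2$ on it. So $m$ is
minimal for $S'*N_2$, by (O1) for $N_2$. Together these two facts say
that $m$ is minimal for $S*N$, which is (O1).

The first and last factors of $m$ map to the first and last factors of
$\pi(m)$. If $m$ is $\eta$-reducible in $N$, then $\pi(m)$ is
$\eta$-reducible in $N_1$ and $m$ is $\eta$-reducible in $N_2$. Thus (O2)
follows from (O2) for $N_1$ and $N_2$ and Lemma~\ref{lem:switch}(i).
\end{proof}

The next construction follows the idea behind sorting
\cite[Chapter~14]{Stu} and its parity-adjusted form \cite{Ohs26}: an
edge is given to the lowest factors, as far as parity permits.

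\begin{proposition}\label{prop:series}
If $N'$ is orderly and $e$ is an edge, then $N=e\cdot N'$ is orderly.
\end{proposition}

\begin{proof}
Identify $S$ with $\{1,\dots,r\}$. Make $S'=S\times\{0,1\}$ a label set
with parity $\eps'(s,b)=\eps(s)+b$ and order
\[
 (1,0)<\dots<(r,0)<(1,1)<\dots<(r,1).
\]
Then $S*N=S'*N'$. We write its elements as $(s,b,x)$, where $b$ is the
value on $e$ and $x\in X_{N'}$. Let $\prec'$ and $<'$ be the orders for
$S'*N'$. Give $(s,b,x)$ the weight $sb$, and let $\prec$ compare total
weights and break ties with $\prec'$. Let $<$ compare first by $s$, then
put $b=1$ before $b=0$, and finally compare by $<'$.

\smallskip
\noindent{\bf Step 1} (inversions).
Let $m$ be pairwise minimal. The weight is constant on the fibers of
$S'*N'$, so $m$ is minimal for $S'*N'$ by (O1) for $N'$.

An \emph{inversion} of $m$ is a pair of factors $(s,0,x)$, $(s',1,x')$
with $s<s'$. It has $\eps(s)\ne\eps(s')$, since otherwise exchanging $s$
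and $s'$ would lower the weight within a quadratic fiber. Hence
$t(x)=t(x')=\eps(s)$, and we call this value the \emph{type} of the
inversion.

All inversions of $m$ have the same type. Indeed, suppose that the
labels $s_1<s_2$ give an inversion of type $0$ and $s_3<s_4$ give one of
type $1$. Then $\eps(s_2)=\eps(s_3)$ and $\eps(s_4)=\eps(s_1)$. Labels of
equal parity form no inversion, so $s_1<s_2\le s_3<s_4\le s_1$, which is
absurd. We claim that
\begin{equation}\label{eq:stuck}
 \text{if $m$ has an inversion of type $\eta$, then $m$ is not
 $\eta$-reducible in $N'$.}
\end{equation}
The first factor $(s,0,x)$ of $m$ for $<'$ has the least label among the
factors with $b=0$. The last factor $(s',1,x')$ has the greatest label
among those with $b=1$. So they form an inversion, necessarily of type
$\eta$. If $m$ were $\eta$-reducible in $N'$, then (O2) for $N'$ would
give $x+x'=y+y'$ with $t(y)=t(y')\ne\eta$. The monomial
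$(s,1,y)(s',0,y')$ would lie in the fiber of $(s,0,x)(s',1,x')$ and have
smaller weight. This proves \eqref{eq:stuck}.

\smallskip
\noindent{\bf Step 2} (proof of (O1)).
It suffices to show that two pairwise minimal monomials $m,m'$ in one
fiber coincide. Let $k$ and $k'$ be their numbers of factors with
$\eps(s)=b=1$. Among the labels of each parity, listed with
multiplicity, the value $b=1$ goes to the smallest ones. So if $k=k'$,
then $m$ and $m'$ lie in one fiber of $S'*N'$, and $m=m'$ by Step~1.

Suppose that $k<k'$. Then some occurrence of a label $s$ of parity $1$
has $b=0$ in $m$ and $b=1$ in $m'$. Likewise some occurrence of a label
$s'$ of parity $0$ has $b=1$ in $m$ and $b=0$ in $m'$. The numbers of
factors with $t(x)=1$ in $m$ and $m'$ are $c-2k$ and $c-2k'$, where $c$
depends only on the fiber. Thus $m$ is $1$-reducible and $m'$ is
$0$-reducible in $N'$. If $s<s'$, then $m$ has an inversion of type $1$.
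If $s'<s$, then $m'$ has an inversion of type $0$. Both contradict
\eqref{eq:stuck}.

\smallskip
\noindent{\bf Step 3} (proof of (O2)).
Let $m$ be minimal of degree $d$ and $\eta$-reducible in $N$. Suppose
that its first and last factors for $<$ have parity $\eta$. By
Lemma~\ref{lem:switch}(ii) we may assume that they have the same value
$b$ on $e$. Along the factors of parity $\eta$, taken in the order $<$,
the value on $e$ never increases. So it equals $b$ for all of them.

Put $\eta'=\eta+b$, and write $\bar a=1-a$. Given $d$ cuts of $N$ with
sum $\rho(m)$, let $n_{ij}$ count those with value $i$ on $e$ and parity
$j$ in $N'$. The number of these cuts with parity $\eta$ in $N$ is
\[
 n_{b\eta'}+n_{\bar b\bar\eta'}
 \ \ge\ n_{b\eta'}-n_{\bar b\bar\eta'}
 \ =\ (n_{0\eta'}+n_{1\eta'})-(n_{\bar b0}+n_{\bar b1}).
\]
Equality holds for the cuts of $m$, and the last bracket depends only
on $\rho(m)$ and $d$. Since the left side can be lowered, so can
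$n_{0\eta'}+n_{1\eta'}$. Thus $m$ is $\eta'$-reducible in $N'$.

Suppose that some factor has value $\bar b$ on $e$. Its label has parity
$\bar\eta$, so it lies strictly between the first and the last label.
This factor forms an inversion of type $\eta'$ with the last factor if
$b=1$, and with the first factor if $b=0$. This contradicts
\eqref{eq:stuck}. Therefore all factors have value $b$ on $e$, and $<$
agrees with $<'$ on them. Now (O2) for $N'$ and
Lemma~\ref{lem:switch}(ii) finish the proof.
\end{proof}

The two terminals play the same role in Definition~\ref{def:orderly},
so $N'\cdot e$ is orderly as well.

\section{The quadratic Gr\"obner basis}\label{sec:GB}

A series--parallel network has a decomposition tree whose nodes are
subnetworks. The leaves are edges. A \emph{series node} is the series
composition of at least two children, each an edge or a parallel node.
A \emph{parallel node} is the parallel composition of at least two
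children, each an edge or a series node.

\begin{lemma}\label{lem:structure}
Let $G$ be a $2$-connected graph as in Theorem~\ref{thm:main} in which no
two adjacent vertices form a separating set. Then $G-e$ is orderly for
some edge $e$.
\end{lemma}

\begin{proof}
First let $e$ be any edge. The root $G-e$ is a series node, since the
ends of $e$ do not separate $G$. For a node $Z$, let $Z^c$ be the network
with the same terminals formed by the remaining edges of $G$. If $B$ is
a parallel node, then both $B$ and $B^c$ have nonterminal vertices. So
the terminals of $B$ separate $G$ and are not adjacent. In particular
all children of $B$ are series nodes. For such a child $Z$, the network
$Z^c$ is the parallel composition of $B^c$ and the other children of $B$.

We may choose $e$ so that the root has at most one parallel child. To
see this, take an inclusion-minimal series node $Z$. By the above it is
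a path. If it is the root, there is nothing to do. Otherwise replace
$e$ by an edge of $Z$. The children of the new root are $Z^c$ and the
other edges of $Z$.

Suppose now that a series node $Z$ other than the root has two parallel
children $B_1,B_2$. The children of $Z$ and the network $B_0=Z^c$ are
glued at their terminals into a ring, which is all of $G$. Each of
$B_0,B_1,B_2$ is a parallel composition with nonadjacent terminals. In
each of them choose shortest paths between the terminals in two
different branches. In every other member of the ring choose one
shortest path between the terminals. The union of these paths is an
induced subgraph of $G$, and it contracts to $\Gamma$. This is excluded.

Thus every series node has at most one child that is not an edge. By
Propositions~\ref{prop:parallel} and~\ref{prop:series}, all nodes are
orderly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
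We use induction on $|V|$, a single edge being trivial. If a vertex or a
pair of adjacent vertices separates $G$, then $G$ is a clique sum of two
smaller connected induced subgraphs. Their cut ideals have quadratic
Gr\"obner bases, and hence so does $I_G$ by \cite[Theorem~2.1]{SS}.

Otherwise take $e$ from Lemma~\ref{lem:structure}, and let $S=\{0,1\}$
with $\eps(s)=s$. Then $S*(G-e)=X_G$, and the fibers are those of the map
defining $I_G$. The minimal monomials are the monomials outside
$\operatorname{in}_\prec(I_G)$. By (O1), this initial ideal is generated
in degree two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
None of the listed graphs has a $K_4$ minor. In case (i) one vertex meets
all cycles. This property passes to minors and fails for $\Gamma$.
Cases (ii) and (iii) hold because $\Gamma$ has nine vertices and an
induced $6$-cycle. For (iv), an induced minor of a clique sum is a clique
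sum of induced minors of the summands. The graph $\Gamma$ has no
separating clique and is not an induced minor of an edge or a cycle.

So Theorem~\ref{thm:main} applies in every case. Each $q_x^2$ is alone
in its fiber, so the quadratic initial ideal is squarefree. The
triangulation now comes from \cite[Chapter~8]{Stu}.
\end{proof}

\section{Koszulness of the cut algebra}\label{sec:koszul}

Algebras in this section are standard graded, and modules are finitely
generated and graded. Let $\tau_p(M)$ be the top degree of
$\Tor^A_p(M,\kk)$, and put $\reg_AM=\sup_p(\tau_p(M)-p)$. The algebra $A$
is \emph{Koszul} if $\reg_A\kk=0$. We need three standard facts.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item If $\cdots\to M_1\to M_0\to M\to0$ is exact, then
$\tau_p(M)\le\max_{0\le i\le p}\tau_{p-i}(M_i)$. In particular
$\reg_AM\le\sup_i(\reg_AM_i-i)$.
\item If $B$ is a quotient of $A$ with $\reg_AB\le1$, then
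$\reg_BM\le\reg_AM$ for every $B$-module $M$. In particular $B$ is Koszul
if $A$ is.
\item If $A$ is Koszul and $A\to A'$ is a retraction of graded algebras,
then $\reg_AA'=0$.
\end{enumerate}
Fact (K1) comes from the long exact sequence of $\Tor$. Fact (K2)
follows by induction on $p$ from the change of rings spectral sequence.
For both see \cite[Section~6]{CHTV}, and for (K3) see
\cite[Proposition~1.4]{OHH}.

For bigraded spaces put $M\seg M'=\bigoplus_{c}M_c\otimes_\kk M'_c$ and
$M_{\ge c}=\bigoplus_{a\ge c}M_a$, where $\mathbb Z^2$ is ordered
componentwise. Write $|c|=c_1+c_2$, and let $a\vee b$ be the
componentwise maximum. Regularity refers to the total degree. The next
lemma adapts the arguments for diagonal subalgebras of Conca, Herzog,
Trung and Valla \cite{CHTV} and of Blum \cite{Blu}.

\begin{lemma}\label{lem:segre}
Let $A$ and $B$ be Koszul algebras generated in bidegrees $(1,0)$ and
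$(0,1)$. Then $C=A\seg B$ is Koszul. Moreover, let $M$ be a bigraded
$A$-module with $M=M_{\ge c}$, and let $D$ be a bigraded $B$-module
generated in bidegree $c$ with $\reg_BD\le|c|$. Then
$\reg_C(M\seg D)\le\reg_AM$.
\end{lemma}

\begin{proof}
We first show that $\reg_AA_{\ge a}\le|a|$ for all $a\ge0$. For a unit
vector $v$ this follows from (K3), since $A/A_{\ge v}$ is a retract of
$A$. Assume it for $a$. The $i$th term of the minimal resolution of
$A_{\ge a}$ is a sum of modules $A(-b)$ with $b\ge a$ and $|b|=|a|+i$.
Truncation at $a+v$ is exact, and it turns $A(-b)$ into $A(-b)$ or
$A_{\ge v}(-b)$. So (K1) gives the claim for $a+v$. The same holds for $B$.

Next put $C(a,b)=A(-a)\seg B(-b)$. We show by induction on $p$, for all
$a,b$ at once, that $\tau_p(C(a,b))\le|a\vee b|+p$ over $C$. Let
$h=a\vee b$. The modules $A(-a)_{\ge h}$ and $B(-b)_{\ge h}$ are generated
in bidegree $h$ and have linear minimal resolutions $F$ and $F'$. By the
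K\"unneth formula, the total complex of $F\seg F'$ resolves $C(a,b)$. Its
term in position $0$ is free and generated in degree $|h|$. Its term in
position $i\ge1$ is a sum of modules $C(a',b')$ with $a',b'\ge h$ and
$|a'|+|b'|=2|h|+i$. These satisfy $|a'\vee b'|\le|h|+i$, so (K1)
completes the induction.

Finally let $F$ and $F'$ be the minimal resolutions of $M$ and $D$. Then
$F_i\seg F'_j$ is a sum of modules $C(a,b)$ with $a,b\ge c$, and
\[
 |a\vee b|\le|a|+|b|-|c|\le\reg_AM+i+j.
\]
The bound follows from (K1). The case $M=D=\kk$, $c=0$ shows that $C$ is
Koszul.
\end{proof}

For a network $N$ let
\[
 A_N=\kk[z^xu_{t(x)}:x\in X_N],\qquad \deg u_0=(1,0),\quad\deg u_1=(0,1),
\]
where the $z_e$ have degree zero. Setting $u_0=u_1=u$ gives a surjection
$A_N\to R_N$, with kernel $J_N$. The image of a monomial determines the
parity of its exponent of $u_1$. So two monomials with the same image
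differ by a power of $\theta=u_1^2/u_0^2$. Define monomial ideals
\[
 D_N^+=A_N\cap\theta^{-1}A_N,\qquad D_N^-=A_N\cap\theta A_N=\theta D_N^+.
\]

\begin{proposition}\label{prop:reg}
For every series--parallel network $N$, the algebra $A_N$ is Koszul and
$\reg_{A_N}R_N\le1$.
\end{proposition}

\begin{proof}
We begin with two consequences of the statement. It gives
$\reg_{A_N}J_N\le2$, and $J_N$ contains no linear form. So $J_N$ is
generated by quadrics $\mu-\theta\mu$, and therefore:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The monomials of $A_N$ with a given image in $R_N$ form a string
$\mu,\theta\mu,\dots,\theta^k\mu$ without gaps. Equivalently,
$J_N=(1-\theta)D_N^+$.
\item The ideals $D_N^+\cong D_N^-\cong J_N$ have regularity at most $2$.
They are generated in bidegree $(2,0)$ and $(0,2)$, respectively.
\end{enumerate}
We now use induction. For an edge, $A_N\cong R_N$ is a polynomial ring.
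Let $N$ be composed of $N_1$ and $N_2$, and write $A_i$, $R_i$, $D_i^\pm$
for the objects belonging to $N_i$.

\smallskip
\noindent{\bf Case 1} ($N=N_1\parallel N_2$).
Here $A_N=A_1\seg A_2$ and $D_N^+=D_1^+\seg D_2^+$. By
Lemma~\ref{lem:segre}, $A_N$ is Koszul and $D_N^+$ has regularity at most
$2$. An intersection of two integer intervals is an interval, so (a) for
$N_1$ and $N_2$ gives (a) for $N$. Thus $J_N\cong D_N^+$ and
$\reg_{A_N}R_N\le1$.

\smallskip
\noindent{\bf Case 2} ($N=N_1\cdot N_2$).
Give $T=\kk[y_{00},y_{01},y_{10},y_{11}]$ two bigradings: $y_{ij}$ has the
bidegree of $u_i$ in the first and that of $u_j$ in the second. For a
$T$-module $L$ carrying both, and bigraded $A_i$-modules $M_i$, put
\[
 [L,M_1,M_2]=\bigoplus_{a,b}L_{a,b}\otimes(M_1)_a\otimes(M_2)_b,
 \qquad C=[T,A_1,A_2].
\]
Apply Lemma~\ref{lem:segre} once for each bigrading. It shows that $C$ is
Koszul and that
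\begin{equation}\label{eq:triple}
 \reg_C[L,M_1,M_2]\le\reg_TL
 \qquad\text{for }M_i\in\{A_i,D_i^+,D_i^-\},
\end{equation}
provided that, for $i=1,2$, every $i$th bidegree occurring in $L$ is at
least the bidegree of the generators of $M_i$. The generators of $C$
correspond to the cuts of $N$, and there are surjections
$C\to A_N\to R_N$. By (K2), it suffices to prove that $\reg_CR_N\le1$ and
$\reg_CA_N\le1$.

\smallskip
\emph{The bound for $R_N$.}
Let $g=y_{00}y_{11}-y_{01}y_{10}$ and $\bar T=T/(g)$. For $a,b\ge0$, the
space $\bar T_{a,b}$ is one-dimensional if $|a|=|b|$ and zero otherwise.
So $[\bar T,M_1,M_2]$ is the ordinary Segre product of $M_1$ and $M_2$.
The algebra $R_N$ is the Segre product of $R_1$ and $R_2$. Hence the
sequences $0\to D_i^+\to A_i\to R_i\to0$ from (a) yield an exact sequence
\[
 0\to[\bar T,D_1^+,D_2^+]\to[\bar T,D_1^+,A_2]\oplus[\bar T,A_1,D_2^+]
 \to[\bar T,A_1,A_2]\to R_N\to0.
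\]
Let $\mathfrak p_1=(y_{00},y_{01})$ and $\mathfrak p_2=(y_{00},y_{10})$. The
four brackets do not change if $\bar T$ is replaced by its truncations
$y_{00}^2\bar T$, $\mathfrak p_1^2\bar T$, $\mathfrak p_2^2\bar T$ and
$\bar T$, respectively. Their regularities over $T$ are at most $3,2,2,1$.
For the middle two this follows from the exact sequences
$0\to g\mathfrak p_i\to\mathfrak p_i^2\to\mathfrak p_i^2\bar T\to0$. Now
\eqref{eq:triple} and (K1) give $\reg_CR_N\le1$.

\smallskip
\emph{The bound for $A_N$.}
Let $s=(s_1,s_2)\in\mathbb Z^2$ act on triples of Laurent monomials by
\[
 s\cdot(y^n,\mu_1,\mu_2)=
 \Bigl(y^n\Bigl(\frac{y_{11}}{y_{00}}\Bigr)^{s_1+s_2}
 \Bigl(\frac{y_{10}}{y_{01}}\Bigr)^{s_1-s_2},\
 \theta^{s_1}\mu_1,\ \theta^{s_2}\mu_2\Bigr).
\]
The vector $n$ is determined by the two bidegrees and by $n_{01}+n_{10}$.
So two monomials of $C$ have the same image in $A_N$ exactly when they lie
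in one orbit. By (a), the monomials with a given image thus correspond to
a finite set $Z\subset\mathbb Z^2$ defined by upper and lower bounds on the
four forms
\begin{equation}\label{eq:forms}
 s_1,\qquad s_2,\qquad s_1+s_2,\qquad s_1-s_2.
\end{equation}
Let $\Delta(Z)$ be the flag simplicial complex whose faces are the subsets
of $Z$ contained in a translate of $\{0,1\}^2$.

We claim that $\Delta(Z)$ is contractible. Add its vertices in
lexicographic order. It is enough to show that each vertex but the first
is attached along a contractible link. Translate this vertex to the
origin. The link is the complex induced on
\[
 Z\cap\{(-1,1),\,(-1,0),\,(-1,-1),\,(0,-1)\}.
\]
It is not empty. Indeed, take an earlier point $(-a,b)\in Z$. Then $Z$
contains $(0,-1)$ if $a=0$, contains $(-1,0)$ if $|b|<a$, and contains
$(-1,\operatorname{sgn}b)$ if $|b|\ge a\ge1$. In each case the values of
the forms \eqref{eq:forms} at the new point lie between their values at
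$0$ and at $(-a,b)$. If $(-1,0)\in Z$, the link is a cone with this apex.
If not, then $(-1,1)$ cannot occur together with $(-1,-1)$ or $(0,-1)$,
since the bounds would force $(-1,0)\in Z$. The link is then a simplex.
This proves the claim.

We form a cellular resolution in the manner of \cite{BS}. Multiplication
by a monomial of $C$ maps each set $Z$ into another by a translation. So
the direct sum of the augmented chain complexes of all the $\Delta(Z)$ is
an exact sequence of graded $C$-modules
\[
 0\to K_3\to K_2\to K_1\to K_0=C\to A_N\to0.
\]
Here $K_j=\bigoplus_\kappa K_\kappa$, where $\kappa$ runs over the
$(j+1)$-subsets of translates of $\{0,1\}^2$ whose lexicographically least
element is $0$. The summand $K_\kappa$ is the ideal of $C$ spanned by the
monomials $\nu$ with $s\cdot\nu\in C$ for all $s\in\kappa$.

Thus $K_\kappa=[y^nT,M_1,M_2]$, where $y^n$ is the least monomial, under
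divisibility, whose translates by $\kappa$ all lie in $T$. The module $M_i$
is $D_i^+$, $D_i^-$ or $A_i$ according as $s_i$ takes on $\kappa$ the value
$1$, the value $-1$, or only the value $0$. The condition on bidegrees in
\eqref{eq:triple} holds because the translates of $y^n$ lie in $T$. The
degree of $y^n$ is the width (maximum minus minimum) of $s_1+s_2$ on
$\kappa$ plus the width of $s_1-s_2$. This sum is $2,3,4$ for $j=1,2,3$. So
$\reg_CK_j\le j+1$, and (K1) gives $\reg_CA_N\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
If $G$ has no $K_4$ minor, then $R_G=R_N$ for a network $N$ as in
Lemma~\ref{lem:blocks}. This algebra is Koszul by
Proposition~\ref{prop:reg} and (K2). If $G$ has a $K_4$ minor, then
quadrics do not generate $I_G$ \cite{SS,Eng}, so $R_G$ is not Koszul.
\end{proof}

\section{A regular unimodular triangulation}\label{sec:triang}

A \emph{representation} of $(\lambda,d)$ in a network $N$ is a vector
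$\alpha\in\mathbb R_{\ge0}^{X_N}$ with $\sum_x\alpha_xx=\lambda$ and
$\sum_x\alpha_x=d$. Put $t(\alpha)=\sum_x\alpha_xt(x)\in[0,d]$. A
\emph{weight} is a map $\omega:X_N\to\mathbb R^k$ for some $k$. The
\emph{cost} of $\alpha$ is $\sum_x\alpha_x\omega(x)$, and costs are compared
lexicographically.

Call $(\lambda,d)$ \emph{admissible} if it is integral, it has a
representation, and $\lambda$ has an even sum on every cycle. The sums of
$\lambda$ along the paths between the terminals then have a common parity.
We call the integers of this parity \emph{proper}. An interval
$[l,r]\subset[0,d]$ is \emph{proper} if $l$ is $0$ or proper, and $r$ is $d$
or proper. Nonempty intersections of proper intervals are proper. If
$p\in[0,d]$ is a proper integer, then the point of a proper interval
nearest to $p$ is a proper integer.

\begin{proposition}\label{prop:LP}
Every series--parallel network has a weight such that the following hold
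for all admissible $(\lambda,d)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The values $t(\alpha)$ of the representations form a proper interval
$\mathcal I$.
\item For each proper integer $c\in\mathcal I$, the cheapest representation
with $t(\alpha)=c$ is unique and integral.
\item The cheapest of all representations is unique and integral.
\end{enumerate}
\end{proposition}

\begin{proof}
We make two preliminary remarks. First, let $p$ be the value of $t$ at the
representation in (iii). It is a proper integer. Taking convex combinations
with this representation shows that the least cost subject to
$t(\alpha)=c$ increases strictly as the real number $c$ moves away from $p$.
So if $t(\alpha)$ is confined to a proper subinterval of $\mathcal I$, the
cheapest representation takes the value nearest to $p$. This value is
proper, and by (ii) the representation is unique and integral.

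Second, consider two finite sets mapping to $\{0,1\}$, and nonnegative
integral vectors on them with the same total over each of $0$ and $1$. A
\emph{coupling} is a nonnegative vector on the fiber product with these
marginals. The couplings form a nonempty product of transportation
polytopes, whose vertices are integral. Let $\iota$ denote a weight sending
distinct elements to distinct unit vectors. The cheapest coupling for
$\iota$ is unique, so it is a vertex and is integral.

We use induction, the case of an edge being clear. Let $N$ be composed of
$N_1$ and $N_2$. The restrictions of $(\lambda,d)$ are admissible. Let
$\omega_i$, $\mathcal I_i$, $p_i$ belong to $N_i$, let $\alpha_i$ be the
marginals of $\alpha$, and put $t_i=t(\alpha_i)$.

\smallskip
\noindent{\bf Case 1} ($N=N_1\parallel N_2$).
The proper integers are the same for $N$, $N_1$ and $N_2$, and
$\mathcal I=\mathcal I_1\cap\mathcal I_2$. This gives (i). Use the weight
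$(\omega_1(x_1),\omega_2(x_2),\iota(x))$. For proper $c\in\mathcal I$, its
components successively determine $\alpha_1$, $\alpha_2$ and their coupling
$\alpha$, all integral. This gives (ii). When $t(\alpha)$ is free, the first
component forces it to be the point of $\mathcal I$ nearest to $p_1$. This
point is proper, so (iii) follows from (ii).

\smallskip
\noindent{\bf Case 2} ($N=N_1\cdot N_2$).
Let $n_{ij}$ be the total of $\alpha$ on the cuts with $t(x_1)=i$ and
$t(x_2)=j$. With $t_0=t(\alpha)$ we have
\begin{align*}
 2n_{00}&=2d-t_0-t_1-t_2, & 2n_{11}&=t_1+t_2-t_0,\\
 2n_{10}&=t_0+t_1-t_2,    & 2n_{01}&=t_0+t_2-t_1.
\end{align*}
Given $\alpha_1$, $\alpha_2$ and $t_0$, a corresponding $\alpha$ exists
exactly when these four numbers are nonnegative. This condition is
symmetric in $t_0,t_1,t_2$. If two of them range over subintervals $[l,r]$
and $[l',r']$ of $[0,d]$, it lets the third range over
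\begin{equation}\label{eq:interval}
 \bigl[\max(0,\,l-r',\,l'-r),\ \min(d,\,r+r',\,2d-l-l')\bigr].
\end{equation}
The parities belonging to $N,N_1,N_2$ add up to zero. Hence
\eqref{eq:interval} is proper if the two given intervals are, each for its
own network. Indeed, $l-r'>0$ forces $l>0$ and $r'<d$, and similarly for
$l'-r$. Also $r+r'<d$ forces $r,r'<d$, and $2d-l-l'<d$ forces $l,l'>0$. In
particular (i) holds.

Use the weight
\[
 \bigl(\omega_1(x_1),\ \omega_2(x_2),\ t(x),\ \iota(x_1,t(x_2)),\ \iota(x)\bigr).
\]
Fix a proper value $t_0=c\in\mathcal I$. By \eqref{eq:interval}, applied to
$\{c\}$ and $\mathcal I_2$, the possible values of $t_1$ form a proper
subinterval of $\mathcal I_1$. So the first component determines an integral
$\alpha_1$, with $t_1$ proper. In the same way the second determines an
integral $\alpha_2$, with $t_2$ proper. The $n_{ij}$ are now fixed integers.
The distribution of $(x_1,t(x_2))$ is an arbitrary coupling of $\alpha_1$ with
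$(n_{ij})$, and $\alpha$ is an arbitrary coupling of that distribution with
$\alpha_2$. The last two components therefore determine an integral $\alpha$,
which proves (ii).

When $t_0$ is free, the first three components force $t_1=p_1$, $t_2=p_2$ and
$t_0=|p_1-p_2|$. This value is proper, so (iii) follows from (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triang}]
Take $N$ from Lemma~\ref{lem:blocks} and the weight from
Proposition~\ref{prop:LP}. Order the monomials $q^\alpha$ by degree, then by
cost, and then by any monomial order. Every fiber gives an admissible pair
$(\lambda,d)$. By (iii), the exponent $\alpha$ of its standard monomial is the
cheapest real representation of $(\lambda,d)$. Then $k\alpha$ is the cheapest
representation of $(k\lambda,kd)$ for every $k\ge1$. So powers of standard
monomials are standard, and the initial ideal is squarefree. The
equivalence with the statement on triangulations is
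\cite[Corollary~8.9]{Stu}.
\end{proof}

\begin{remark}
It remains open whether $I_G$ has a quadratic Gr\"obner basis for every
$K_4$-minor-free graph. The proof of Proposition~\ref{prop:series} uses that
the number of factors cutting $e$ is constant on a fiber, and this fails when
$e$ is replaced by a general network. By Theorems~\ref{thm:main},
\ref{thm:koszul} and~\ref{thm:triang}, a counterexample would have $\Gamma$ as
an induced minor, and would still have a Koszul cut algebra and a squarefree
initial ideal.
\end{remark}

\end{document}
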